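\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand\RR{\mathscr{R}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\Lam{\Lambda}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\se{\mathsf{e}}
\newcommand\bR{\overline{R}}
\newcommand\Lz{(\!(z^{-1})\!)}
\newcommand\Pz{[\![z^{-1}]\!]}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{examp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Normal forms for cyclotomic quiver Hecke algebras]{Normal forms and a Borel--Weil theorem for the cyclotomic quiver Hecke algebras}
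\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 16G99, 14F17}
\keywords{Cyclotomic quiver Hecke algebras, graded dimensions, vanishing theorems}

\begin{document}

\begin{abstract}
Let $\RR^\Lam(\beta)$ be a cyclotomic quiver Hecke algebra of arbitrary symmetrizable type over an arbitrary field. Hu and Shi expressed the graded dimension of $e(\mu)\RR^\Lam(\beta)e(\nu)$ as a signed sum of products of quantum integers. We lift their formula to an isomorphism: for all $\mu,\nu\in I^\beta$, this space is identified with a space of tuples of polynomials defined by explicit degree bounds and congruences. Thus every element of $\RR^\Lam(\beta)$ has a unique normal form. The normal forms are the global sections of a vector bundle on $(\PP^1)^n$. We prove that this bundle has no higher cohomology, and the Hu--Shi formula is its Euler characteristic. As an application we obtain bases of $\RR^\Lam(\beta)$ for all $\Lam$ from one finite set. Finally, we show that deciding whether $e(\nu)\neq0$ in $\RR^\Lam(\beta)$ is NP-hard.
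\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Khovanov and Lauda \cite{KL1,KL2} and Rouquier \cite{Rou} attached to every symmetrizable Cartan matrix $A=(a_{ij})_{i,j\in I}$ the quiver Hecke algebras $\RR(\beta)$, which categorify one half of the quantum group. A dominant weight $\Lam$ determines an ideal $J^\Lam$ and a finite dimensional graded quotient $\RR^\Lam(\beta)=\RR(\beta)/J^\Lam$. By the work of Kang and Kashiwara \cite{KK} and of Webster \cite{We}, these cyclotomic quotients categorify the integrable module $V(\Lam)$.

The algebra $\RR(\beta)$ has a standard basis, but the ideal $J^\Lam$ is hard to locate in terms of it. In types $A$ and $C$, tableaux provide graded dimension formulae \cite{BK,APS} and cellular bases \cite{HM,EM} for the quotient. For general $A$, Hu and Shi \cite[Theorem 1.1 and \S3.1]{HS} deduced from the categorification theorem that
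\begin{equation}\label{HS}
\dim_q e(\mu)\RR^\Lam(\beta)e(\nu)=\sum_{w\in\Sym(\nu,\mu)}q^{\deg\psi_we(\nu)}\prod_{t=1}^n\frac{1-q_{\nu_t}^{2N(w,t)}}{1-q_{\nu_t}^{2}} .
\end{equation}
Here $n=|\beta|$ and $\Sym(\nu,\mu)=\{w\in\Sym_n\mid \mu_{w(t)}=\nu_t\text{ for all }t\}$. Writing $s\prec_wt$ if $s<t$ and $w(s)<w(t)$, the exponents are
\[
N(w,t)=N^\Lam(w,\nu,t):=\Bigl\langle\Lam-\sum_{s\prec_wt}\alpha_{\nu_s},\,h_{\nu_t}\Bigr\rangle .
\]

These integers can be negative, and Hu and Shi point out that the formula itself gives no reason for the sum to be non-negative. It suggests a basis consisting of the elements $\psi_wx^ce(\nu)$ with $0\le c_t<N(w,t)$, but they show that this guess fails already for the nilHecke algebra on two strands. They do obtain a basis when the equal entries of $\mu$ are consecutive \cite[Theorem 1.5]{HS}; see also \cite{HS2} and the elementary approach of Hu and Lin \cite{HL}. For general $\mu$ and $\nu$ they identify the negative $N(w,t)$ as the main difficulty. Naisse and Vaz \cite{NV} realize $\RR^\Lam(\beta)$ in all types as the homology of an infinite dimensional dg-algebra. To our knowledge, no explicit system of representatives for $\RR(\beta)/J^\Lam$ has been known in general.

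In this paper we give such a system. Its shape is read off from \eqref{HS}, once the elements $\psi_w$ are replaced by the usual intertwiners $\sigma_w$ (see \eqref{sigma}). Put
\begin{gather*}
\Delta:=\prod_{s<t,\ \nu_s=\nu_t}(x_t-x_s),\qquad \Delta_w:=\prod_{s\prec_wt,\ \nu_s=\nu_t}(x_t-x_s),\\
M(w,t):=N(w,t)+\deg_{x_t}\Delta_w .
\end{gather*}
An \emph{edge} is a triple $(w;s,t)$ with $w\in\Sym(\nu,\mu)$, $s\prec_wt$ and $\nu_s=\nu_t$. For an edge we write $w^{st}:=w\circ(s\ t)\in\Sym(\nu,\mu)$ and
\[
Q_{w;s,t}:=\prod_{s\prec_wr\prec_wt,\ \nu_r\neq\nu_s}Q_{\nu_s,\nu_r}(x_s,x_r).
\]
Our first main result holds for every symmetrizable $A$, every field $K$ and every admissible choice of the polynomials $Q_{i,j}$.

\begin{thm}\label{thmA}
Let $\Lam\in P^+$, $\beta\in Q_n^+$ and $\mu,\nu\in I^\beta$. Let $W^\Lam(\mu,\nu)$ be the space of all sums
\[
\sum_{w\in\Sym(\nu,\mu)}\sigma_w\,\frac{g_w}{\Delta}\,e(\nu),\qquad g_w\in K[x_1,\dots,x_n],
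\]
which satisfy
\begin{enumerate}
\item[(a)] $\deg_{x_t}g_w<M(w,t)$ for all $w$ and $t$, where $\deg 0=-\infty$;
\item[(b)] $g_w\equiv Q_{w;s,t}\,g_{w^{st}}\pmod{x_s-x_t}$ for every edge $(w;s,t)$.
\end{enumerate}
Then $W^\Lam(\mu,\nu)$ is a graded subspace of $e(\mu)\RR(\beta)e(\nu)$, and the quotient map restricts to an isomorphism of graded vector spaces
\[
W^\Lam(\mu,\nu)\xrightarrow{\ \sim\ }e(\mu)\RR^\Lam(\beta)e(\nu).
\]
\end{thm}

The second main result is proved together with the first. It interprets every term of \eqref{HS}, including the negative ones.

\begin{thm}\label{thmB}
In the setting of Theorem \ref{thmA}, there is an explicit $\mathbb G_m$-equivariant vector bundle $\cE=\cE^\Lam(\mu,\nu)$ on $X=(\PP^1)^n$ with the following properties.
\begin{enumerate}
\item $\cE$ has a filtration whose subquotients are the line bundles
\[
q^{\deg\psi_we(\nu)}\,\cO\bigl(N(w,1)-1,\dots,N(w,n)-1\bigr),\qquad w\in\Sym(\nu,\mu).
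\]
\item $H^0(X,\cE)=W^\Lam(\mu,\nu)\cong e(\mu)\RR^\Lam(\beta)e(\nu)$, and $H^j(X,\cE)=0$ for $j>0$.
\end{enumerate}
\end{thm}

Taking Euler characteristics gives \eqref{HS}. A negative $N(w,t)$ records an $H^1$ on the $t$th projective line, and the whole sum is non-negative by the vanishing in (2). The proof does not use the categorification theorem.

The spaces $W^\Lam(\mu,\nu)$ increase with $\Lam$, so different cyclotomic quotients can be compared inside $\RR(\beta)$. This leads to our third main result. Write $\beta=\sum_{i\in S}\beta_i\alpha_i$ with all $\beta_i>0$, and put $\lambda_i=\langle\Lam,h_i\rangle$. Let $\se_{i,m}$ be the $m$th elementary symmetric polynomial in $\{x_t\mid\nu_t=i\}$.

\begin{thm}\label{thmC}
Let $\mu,\nu\in I^\beta$. There are finite sets $B_\gamma$ of homogeneous elements of $e(\mu)\RR(\beta)e(\nu)$, indexed by $\gamma\in\N^S$ with $\gamma_i\le\beta_i$, such that for \emph{every} $\Lam\in P^+$ the elements
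\[
b\prod_{i\in S}\prod_{m=1}^{\gamma_i}\se_{i,m}^{k_{i,m}},\qquad b\in B_\gamma,\quad k_{i,m}\in\N,\quad \gamma_i+\sum_mk_{i,m}\le\lambda_i\ \ (i\in S),
\]
map to a basis of $e(\mu)\RR^\Lam(\beta)e(\nu)$. In particular,
\[
\dim_qe(\mu)\RR^\Lam(\beta)e(\nu)=\sum_{\gamma}c_\gamma(q)\prod_{i\in S}\binom{\lambda_i}{\gamma_i}_{q_i^2},
\]
where $c_\gamma(q)=\sum_{b\in B_\gamma}q^{\deg b}\in\N[q,q^{-1}]$ is independent of $\Lam$.
\end{thm}

The sets $B_\gamma$ are found by solving explicit finite linear systems (Definition \ref{Bdef}). We do not obtain a closed combinatorial list of their elements. Our last result limits what such a list could achieve. In the special case of \cite[Theorem 1.5]{HS}, the basis is non-empty exactly when $n$ explicit inequalities hold. Unless $\mathrm P=\mathrm{NP}$, there is no comparable test in general.

\begin{thm}\label{thmD}
It is NP-hard to decide, given a simply-laced Cartan matrix $A$, a weight $\Lam\in P^+$ and $\nu\in I^\beta$, whether $e(\nu)\neq0$ in $\RR^\Lam(\beta)$.
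\end{thm}

Several ingredients are borrowed. Condition (b) adapts the residue descriptions of Hecke-type algebras due to Kostant and Kumar \cite{KoKu} and to Ginzburg, Kapranov and Vasserot \cite{GKV}, who also work with sheaves on products of curves. Our treatment of $J^\Lam$ in Lemma \ref{ideal} is modelled on the analysis of the element $a^\Lam(x_1)\psi_1\cdots\psi_{n-1}$ in \cite[\S4]{KK}. The nearest relative of Theorem \ref{thmB} that we know is due to Elias and Qi \cite{EQ}. They filter the simply-laced $\RR(\beta)$ by $\mathfrak{sl}_2$-equivariant modules of rank one, and show that the finite dimensional part of the nilHecke algebra is a complement to its graded Jacobson radical. Their action does not descend to cyclotomic quotients.

The paper is arranged as follows. Section 2 fixes notation and describes $\RR(\beta)$ by congruences. Section 3 constructs $\cE$ and its filtration. Theorems \ref{thmA} and \ref{thmB} are proved in Section 4, Theorem \ref{thmC} in Section 5, and Theorem \ref{thmD} in Section 6.

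\section{Preliminary}

We follow the conventions of \cite{HS}. Thus $\langle\alpha_j,h_i\rangle=a_{ij}$, $(\alpha_i|\alpha_j)=d_ia_{ij}$ and $q_i=q^{d_i}$. The set $P^+$ consists of the dominant integral weights, $Q_n^+$ of the sums of $n$ simple roots, and $I^\beta$ of the $\eta\in I^n$ with $\sum_t\alpha_{\eta_t}=\beta$. We write $K[x]=K[x_1,\dots,x_n]$ and $w(x_t)=x_{w(t)}$.

Fix polynomials $Q_{i,j}(u,v)=Q_{j,i}(v,u)$ with $Q_{i,i}=0$. For $i\ne j$ we assume that $Q_{i,j}$ is homogeneous of degree $-2(\alpha_i|\alpha_j)$, where $\deg u=2d_i$ and $\deg v=2d_j$, and that the coefficient of $u^{-a_{ij}}$ lies in $K^\times$.

The algebra $\RR=\RR(\beta)$ is generated by orthogonal idempotents $e(\eta)$, $\eta\in I^\beta$, with sum $1$, by elements $x_1,\dots,x_n$ commuting with each other and with the $e(\eta)$, and by $\psi_1,\dots,\psi_{n-1}$. The remaining relations are
\begin{gather*}
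\psi_re(\eta)=e(s_r\eta)\psi_r,\qquad \psi_r\psi_s=\psi_s\psi_r\quad(|r-s|>1),\\
(\psi_rf-s_r(f)\psi_r)e(\eta)=\delta_{\eta_r,\eta_{r+1}}\partial_r(f)e(\eta),\qquad \psi_r^2e(\eta)=Q_{\eta_r,\eta_{r+1}}(x_r,x_{r+1})e(\eta),\\
\begin{aligned}
&(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\eta)\\
&\qquad=\delta_{\eta_r,\eta_{r+2}}\frac{Q_{\eta_r,\eta_{r+1}}(x_r,x_{r+1})-Q_{\eta_r,\eta_{r+1}}(x_{r+2},x_{r+1})}{x_r-x_{r+2}}e(\eta),
\end{aligned}
\end{gather*}
where $f\in K[x]$ and $\partial_rf=(s_rf-f)/(x_r-x_{r+1})$. The grading is given by $\deg x_te(\eta)=2d_{\eta_t}$ and $\deg\psi_re(\eta)=-(\alpha_{\eta_r}|\alpha_{\eta_{r+1}})$. The ideal $J^\Lam$ is generated by
\[
a^\Lam:=\sum_\eta x_1^{\lambda_{\eta_1}}e(\eta).
\]

Choose a total order on $I$. Put $P_{i,j}=Q_{i,j}$ if $i<j$, and $P_{i,j}=1$ if $i\ge j$. We use the following standard result, which needs neither the homogeneity of the $Q_{i,j}$ nor the condition on their leading coefficients.

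\begin{thm}[{\cite[Theorem 3.7 and Proposition 3.12]{Rou}}]\label{PBW}
Let $Q_{i,j}(u,v)=Q_{j,i}(v,u)$, $i\neq j$, be any nonzero polynomials.
\begin{enumerate}
\item For any choice of reduced expressions, the $\psi_we(\nu)$ with $w\in\Sym(\nu,\mu)$ form a basis of $e(\mu)\RR e(\nu)$ as a right, or left, $K[x]$-module.
\item $\RR$ acts faithfully on $\bigoplus_\eta K[x]1_\eta$. The $x_t$ act by multiplication. The element $\psi_r$ sends $f1_\eta$ to $\partial_r(f)1_\eta$ if $\eta_r=\eta_{r+1}$, and to $s_r\bigl(P_{\eta_r,\eta_{r+1}}(x_r,x_{r+1})f\bigr)1_{s_r\eta}$ otherwise.
\end{enumerate}
\end{thm}

The rest of this section holds in the same generality. Define the intertwiners by
\begin{equation}\label{sigma}
\sigma_re(\eta):=\begin{cases}\bigl(\psi_r(x_{r+1}-x_r)-1\bigr)e(\eta),&\text{if }\eta_r=\eta_{r+1},\\ \psi_re(\eta),&\text{otherwise,}\end{cases}
\end{equation}
and let $\sigma_w$ be their product along a reduced expression of $w$. In the polynomial representation $\sigma_we(\nu)$ acts by $f\mapsto w(P_wf)$, where
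\[
P_w:=\prod_{s<t,\ w(s)>w(t)}P_{\nu_s,\nu_t}(x_s,x_t).
\]
Hence $\sigma_w$ depends only on $w$, and $\sigma_wx_t=x_{w(t)}\sigma_w$. Also $\sigma_r^2e(\eta)$ equals $e(\eta)$ if $\eta_r=\eta_{r+1}$, and $Q_{\eta_r,\eta_{r+1}}(x_r,x_{r+1})e(\eta)$ otherwise. If $w(r+1)=w(r)+1$, then $\sigma_w\sigma_r=\sigma_{w(r)}\sigma_w$, and therefore $\sigma_w\psi_r=\psi_{w(r)}\sigma_w$.

Substitute $\psi_r=(\sigma_r+1)(x_{r+1}-x_r)^{-1}$ at each crossing of equal labels in $\psi_we(\nu)$. In $\RR e(\nu)\otimes_{K[x]}K(x)$ this gives
\begin{equation}\label{tri}
\psi_we(\nu)\in\sigma_w\frac{\Delta_w}{\Delta}e(\nu)+\sum_{u\in\Sym(\nu,\mu),\ u<w}\sigma_uK[x][\Delta^{-1}]e(\nu),
\end{equation}
where $<$ is the Bruhat order. So every $a\in e(\mu)\RR e(\nu)$ is uniquely of the form
\[
a=\sum_{w\in\Sym(\nu,\mu)}\sigma_w\,g_w(a)\,\Delta^{-1}e(\nu),\qquad g_w(a)\in K[x][\Delta^{-1}].
\]

Write $u\lhd w$ if $u(t)>w(t)$ for the largest $t$ with $u(t)\neq w(t)$. This total order refines the Bruhat order, and $w\lhd w^{st}$ for every edge $(w;s,t)$.

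\begin{lem}\label{quad}
Let $(w;s,t)$ be an edge and $r\neq s,t$. Consider the four quadrants centred at $(r,w(r))$, and replace the two points $(s,w(s))$, $(t,w(t))$ by $(s,w(t))$, $(t,w(s))$. If $s\prec_wr\prec_wt$, the points move from the south-west and north-east quadrants to the other two. Otherwise the number of points in each quadrant is unchanged. Consequently
\[
P_{w^{st}}\equiv P_w\,Q_{w;s,t}\pmod{x_s-x_t}.
\]
\end{lem}

\begin{proof}
The first case is clear. In the second, either $r$ does not lie between $s$ and $t$, or $w(r)$ does not lie between $w(s)$ and $w(t)$. Then all four points lie on one side of an axis, and the claim follows. Now put $i=\nu_s$, $j=\nu_r$ and $x_t=x_s$. A point in the north-west quadrant contributes $P_{i,j}(x_s,x_r)$ to $P_w$ or $P_{w^{st}}$, and a point in the south-east quadrant contributes $P_{j,i}(x_r,x_s)$. The product of these two factors is $Q_{i,j}(x_s,x_r)$ if $i\ne j$, and $1$ if $i=j$.
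\end{proof}

\begin{prop}\label{GKM}
The map $a\mapsto(g_w(a))_w$ is an isomorphism of right $K[x]$-modules from $e(\mu)\RR e(\nu)$ onto the module of tuples of polynomials satisfying condition {\rm(b)} of Theorem \ref{thmA}. It sends $\psi_we(\nu)$ to a tuple with $g_w=\Delta_w$ and $g_u=0$ for $u\rhd w$.
\end{prop}

\begin{proof}
The last assertion is \eqref{tri}. An element $a$ acts in the polynomial representation as $\sum_uu\circ\bigl(P_ug_u(a)/\Delta\bigr)$, and this is a $K[x]^{\Sym_n}$-linear endomorphism of $K[x]$. Put $\Omega=\prod_{s<t}(x_t-x_s)$ and $\partial=\sum_{u\in\Sym_n}u\circ\Omega^{-1}$. The ring $K[x]$ is free over $K[x]^{\Sym_n}$, and the pairing $(f,f')\mapsto\partial(ff')$ is perfect \cite{De}. So our endomorphism has the form $\sum_jp_j\circ\partial\circ p'_j$ with $p_j,p_j'\in K[x]$. Comparing coefficients of $u$ gives
\[
P_u\,(\Omega/\Delta)\,g_u(a)=\sum_ju^{-1}(p_j)\,p'_j .
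\]
No factor of $\Delta$ divides $P_u\,\Omega/\Delta$, so $g_u(a)$ is a polynomial. The right-hand sides for $u=w$ and $u=w^{st}$ agree modulo $x_s-x_t$. By Lemma \ref{quad} we obtain (b) after cancelling $P_w\,\Omega/\Delta$.

Conversely, let $(g_u)$ be a nonzero tuple satisfying (b), and let $w$ be $\lhd$-maximal with $g_w\neq0$. The edges $(w;s,t)$ show that $\Delta_w$ divides $g_w$. Subtract the image of $\psi_w(g_w/\Delta_w)e(\nu)$ and use induction on $w$.
\end{proof}

\section{A vector bundle on $(\PP^1)^n$}

Let $(x_t:y_t)$ be homogeneous coordinates on the $t$th factor of $X=(\PP^1)^n$. On the chart $\Aff^n\subset X$ we put $y_t=1$. Then the global sections of
\[
\cL_w:=\cO\bigl(M(w,1)-1,\dots,M(w,n)-1\bigr)
\]
are the polynomials $g_w$ satisfying (a). We homogenize $Q_{i,j}$ in bidegree $(-a_{ij},-a_{ji})$ and $x_t-x_s$ to $x_ty_s-x_sy_t$, keeping the symbols $Q_{w;s,t}$ and $\Delta_w$ for the resulting forms. Let $D_{st}\subset X$ be the divisor $x_ty_s=x_sy_t$. Restriction to $D_{st}$ is the substitution $(x_t,y_t)=(x_s,y_s)$.

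\begin{lem}
For every edge, multiplication by $Q_{w;s,t}$ is a map $\cL_{w^{st}}|_{D_{st}}\to\cL_w|_{D_{st}}$.
\end{lem}

\begin{proof}
Let $1\le r\le n$ and $j=\nu_r$. Counting the points $(l,w(l))$ with $\nu_l=j$ in the four quadrants centred at $(r,w(r))$, we find
\[
M(w,r)=\lambda_j+\beta_j-1-\#\{l<r\mid\nu_l=j\}-\#\{l<w(r)\mid\mu_l=j\}-\sum_{l\prec_wr,\ \nu_l\neq j}a_{j\nu_l}.
\]
Put $i=\nu_s$ and $T=\{r\mid s\prec_wr\prec_wt,\ \nu_r\ne i\}$, and pass from $w^{st}$ to $w$. By Lemma \ref{quad}, the number $M(\cdot,r)$ increases by $-a_{\nu_ri}$ for $r\in T$ and is unchanged for the other $r\neq s,t$. The sum $M(\cdot,s)+M(\cdot,t)$ increases by $-\sum_{r\in T}a_{i\nu_r}$. These are exactly the degrees of $Q_{w;s,t}$.
\end{proof}

\begin{dfn}
The sheaf $\cE=\cE^\Lam(\mu,\nu)$ is the kernel of
\[
\bigoplus_{w\in\Sym(\nu,\mu)}\cL_w\longrightarrow\bigoplus_{(w;s,t)}\cL_w|_{D_{st}},\qquad (g_w)\longmapsto\bigl(g_w-Q_{w;s,t}\,g_{w^{st}}\bigr).
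\]
\end{dfn}

Since $D_{st}\cap\Aff^n$ is dense in the integral scheme $D_{st}$, Proposition \ref{GKM} gives
\begin{equation}\label{sections}
\Gamma(\Aff^n,\cE)=e(\mu)\RR e(\nu),\qquad \Gamma(X,\cE)=W^\Lam(\mu,\nu).
\end{equation}

Let $\mathbb G_m$ act on $X$ with $\deg x_t=2d_{\nu_t}$ and $\deg y_t=0$. We linearize $\cL_w$ so that a homogeneous section $g$ over $\Aff^n$ has the degree of $\sigma_wg\Delta^{-1}e(\nu)$. By Lemma \ref{quad},
\[
\deg\sigma_{w^{st}}e(\nu)-\deg\sigma_we(\nu)=\deg Q_{w;s,t}.
\]
Hence $\cE$ is equivariant and \eqref{sections} respects the gradings.

\begin{prop}\label{filt}
Let $\cE_{\unlhd w}\subset\cE$ be the subsheaf on which $g_u=0$ for all $u\rhd w$, and let $\cE_{\lhd w}$ be the subsheaf on which also $g_w=0$. Then $g\mapsto g_w/\Delta_w$ induces an isomorphism
\[
\cE_{\unlhd w}/\cE_{\lhd w}\cong q^{\deg\psi_we(\nu)}\,\cO\bigl(N(w,1)-1,\dots,N(w,n)-1\bigr).
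\]
In particular $\cE$ is a vector bundle, and Theorem \ref{thmB}{\rm(1)} holds.
\end{prop}

\begin{proof}
For a local section $g$ of $\cE_{\unlhd w}$, the component $g_w$ vanishes on $D_{st}$ for every edge $(w;s,t)$. So the map is defined, and it is clearly injective. It is surjective on $\Aff^n$, because it sends $\psi_we(\nu)$ to $1$. This also accounts for the grading shift.

To check surjectivity at the other points we may assume that $K$ is algebraically closed. A given point of $X$ is moved into $\Aff^n$ by some element of $SL_2(K)$ acting simultaneously on all the pairs $(x_t,y_t)$. This change of coordinates fixes the forms $x_ty_s-x_sy_t$. It replaces the $Q_{i,j}$ by nonzero forms $Q'_{i,j}$ of the same bidegrees with $Q'_{i,j}(u,v)=Q'_{j,i}(v,u)$. Proposition \ref{GKM} applies to the $Q'_{i,j}$, so on the new chart $\cE_{\unlhd w}$ again has a section with $g_w=\Delta_w$.
\end{proof}

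\section{Normal forms and vanishing of cohomology}

We prove Theorem \ref{thmA} and Theorem \ref{thmB}(2) together, by induction on $n$. The case $n=0$ is trivial. Let $n\geq1$ and assume both statements for $n-1$.

\subsection{Removing the last strand}
Put $i=\nu_n$, $z=x_n$ and $\nu^-=(\nu_1,\dots,\nu_{n-1})$. Let $\RR^-=\RR(\beta-\alpha_i)$, with cyclotomic ideal $J^-$. We embed $\RR^-[z]$ in $\RR$ by adding a last strand labelled $i$. Adding this strand in the first position gives a second embedding $\iota$, with $\iota(z)=x_1$, $\iota(x_t)=x_{t+1}$ and $\iota(\psi_r)=\psi_{r+1}$.

The indices $k,l$ will range over the positions of $i$ in $\mu$. Let $\mu^k$ be $\mu$ with its $k$th entry deleted, and put
\[
R_k=e(\mu^k)\RR^-e(\nu^-),\qquad \bR_k=e(\mu^k)(\RR^-/J^-)e(\nu^-),\qquad N_k=\Bigl\langle\Lam-\sum_{r<k}\alpha_{\mu_r},h_i\Bigr\rangle .
\]
By induction $\bR_k\cong W^\Lam(\mu^k,\nu^-)$ is finite dimensional. Define
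\[
\delta_k^-=\prod_{r<k,\ \mu^k_r=i}(z-x_r),\qquad \delta_k^+=\prod_{k\le r<n,\ \mu^k_r=i}(z-x_r),
\]
and let $m_k^\pm=\deg_z\delta_k^\pm$, so that $m_k^-+m_k^+=\beta_i-1$. Finally, let $\tau_k=s_k\cdots s_{n-1}$ and $\kappa_k=s_{k-1}\cdots s_1$, so that $\tau_k(n)=k=\kappa_k(1)$, and let $\tau=s_1\cdots s_{n-1}$.

By Theorem \ref{PBW},
\begin{equation}\label{cosets}
e(\mu)\RR e(\nu)=\bigoplus_k\psi_{\tau_k}R_k[z],\qquad e(\mu)\RR e(i,\nu^-)=\bigoplus_k\psi_{\kappa_k}\iota(R_k[z]).
\end{equation}
In the Bruhat order, $u<\tau_k$ implies $u(n)>k$, and $u<\kappa_k$ implies $u(1)<k$. So \eqref{tri} gives
\begin{align}
\sigma_{\tau_k}e(\mu^k,i)&\in\psi_{\tau_k}\delta_k^+e(\mu^k,i)+\sum_{l>k}\psi_{\tau_l}\,e(\mu^l)\RR^-[z],\label{right}\\
\sigma_{\kappa_k}e(i,\mu^k)&\in\pm\psi_{\kappa_k}\iota(\delta_k^-)e(i,\mu^k)+\sum_{l<k}\psi_{\kappa_l}\,\iota\bigl(e(\mu^l)\RR^-[z]\bigr).\label{left}
\end{align}
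The properties of the intertwiners in Section 2 give, for $b\in\RR^-[z]$,
\begin{equation}\label{double}
\iota(b)\sigma_\tau=\sigma_\tau b,\qquad \sigma_{\kappa_k}\sigma_\tau e(\mu^k,i)=\sigma_{\tau_k}\Pi_ke(\mu^k,i),
\end{equation}
where $\Pi_k=\prod_{r<k,\ \mu_r\neq i}Q_{i,\mu_r}(z,x_r)$.

We first impose the cyclotomic relation on $n-1$ strands only. Set
\begin{align*}
F&:=e(\mu)\RR e(\nu)\big/e(\mu)\RR J^-e(\nu)=\bigoplus_k\psi_{\tau_k}\bR_k[z],\\
\widehat F&:=F\otimes_{K[z]}K\Lz .
\end{align*}
Left multiplication by $\delta_k^\pm$ is invertible on $R_k\Lz$ and on $\bR_k\Lz$. By \eqref{right}, it follows that
\[
\widehat F^{\ge k}:=\bigoplus_{l\ge k}\psi_{\tau_l}\bR_l\Lz=\bigoplus_{l\ge k}\sigma_{\tau_l}\bR_l\Lz ,
\]
and that left multiplication by $\sigma_{\tau_l}$ is injective on $\bR_l\Lz$. Define a $K\Pz$-lattice in $\widehat F$ by
\[
L:=\bigoplus_k\sigma_{\tau_k}\,z^{\theta_k-1}\,\bR_k\Pz,\qquad\theta_k:=N_k-m_k^+ .
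\]
We shall see that the map $F\to\widehat F/L$ controls both the cohomology of $\cE$ and the cyclotomic ideal.

\subsection{The direct image on $\PP^1$}
Let $\cE^{\geq k}\subset\cE$ be the subsheaf on which $g_w=0$ whenever $w(n)<k$, and define $\cE^{>k}$ similarly. These are terms of the filtration in Proposition \ref{filt}.

\begin{lem}\label{box}
There is an isomorphism $\cE^{\ge k}/\cE^{>k}\cong\cE^\Lam(\mu^k,\nu^-)\boxtimes\cO(N_k-1)$. Over $\Aff^n$ it sends $\psi_{\tau_k}b$ to $b$, for $b\in R_k[z]$.
\end{lem}

\begin{proof}
The $w\in\Sym(\nu,\mu)$ with $w(n)=k$ are the $\tau_ku$ with $u\in\Sym(\nu^-,\mu^k)$, and this correspondence preserves $\lhd$. We have $N(\tau_ku,t)=N(u,t)$ for $t<n$, and $N(\tau_ku,n)=N_k$. Put
\[
\Delta_{u,k}:=\Delta_{\tau_ku}/\Delta_u=\prod_{s<n,\ \nu_s=i,\ u(s)<k}(z-x_s).
\]
Let $g$ be a local section of $\cE^{\ge k}$. The edges $(\tau_ku;s,n)$ show that $g'_u:=g_{\tau_ku}/\Delta_{u,k}$ is a regular section of $\cL_u\boxtimes\cO(N_k-1)$. For an edge $(u;s,t)$ we have $Q_{\tau_ku;s,t}=Q_{u;s,t}$, and $\Delta_{u,k}$ and $\Delta_{u^{st},k}$ have the same nonzero restriction to $D_{st}$. So $g'$ is a section of $\cE^\Lam(\mu^k,\nu^-)\boxtimes\cO(N_k-1)$. The map $g\mapsto g'$ induces isomorphisms on the subquotients of Proposition \ref{filt} with $w(n)=k$. This proves the first assertion.

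By \eqref{tri}, $\psi_{\tau_k}e(\mu^k,i)$ equals $\sigma_{\tau_k}(\delta_k^+)^{-1}e(\mu^k,i)$ plus terms involving $\sigma_v$ with $v(n)>k$. Moreover $u^{-1}(\delta_k^+)\,\Delta_{u,k}=\prod_{s<n,\,\nu_s=i}(z-x_s)$. Hence $g_{\tau_ku}(\psi_{\tau_k}b)=\Delta_{u,k}\,g_u(b)$, which is the second assertion.
\end{proof}

\begin{lem}\label{push}
The natural map $W^\Lam(\mu,\nu)\to F$ is injective with image $F\cap L$. Moreover $H^1(X,\cE)\cong\widehat F/(F+L)$, and $H^j(X,\cE)=0$ for $j\ge2$.
\end{lem}

\begin{proof}
Let $p:X\to\PP^1$ be the last projection and $\cF=p_*\cE$. By Lemma \ref{box} and the induction hypothesis, the sheaves $\cE^{\geq k}$ have no higher direct images. So $H^j(X,\cE)=H^j(\PP^1,\cF)$, and $\cF$ is a vector bundle filtered by the $p_*\cE^{\ge k}$, with subquotients
\begin{equation}\label{gr}
W^\Lam(\mu^k,\nu^-)\otimes\cO(N_k-1).
\end{equation}
Restricting sections to $\Aff^n$ and passing to the quotient gives a filtered $K[z]$-linear map $\Gamma(\Aff^1,\cF)\to F$. On subquotients it is the natural map $W^\Lam(\mu^k,\nu^-)[z]\to\bR_k[z]$, which is bijective by induction. Thus $\Gamma(\Aff^1,\cF)=F$. The completed stalk of $\cF$ at $\infty$ becomes a lattice $L'\subset\widehat F$, and the cohomology of $\cF$ is that of the two-term complex $F\to\widehat F/L'$. It remains to show that $L'=L$.

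A germ of $\cF$ at $\infty$ gives an element $a\in e(\mu)\RR e(\nu)\otimes_{K[z]}K(z)$ with $\deg_zg_w(a)<M(w,n)$ for all $w$. If $w(n)=k$, then $M(w,n)=N_k+m_k^-$, so this condition reads
\[
\deg_z\bigl(g_w(a)/\Delta\bigr)<\theta_k .
\]
Expand in powers of $z^{-1}$ and use \eqref{right} to write $a=\sum_k\sigma_{\tau_k}b_k$ with $b_k\in R_k\Lz$. Since $\sigma_{\tau_k}\sigma_u=\sigma_{\tau_ku}$, the coefficient of $\sigma_u$ in $b_k$ is the expansion of $g_{\tau_ku}(a)/\Delta$. Hence $\deg_zb_k<\theta_k$. Reducing the coefficients of $b_k$ modulo $J^-$, we conclude that $L'\subset L$.

Identify $\widehat F^{\ge k}/\widehat F^{>k}$ with $\bR_k\Lz$ by means of $\psi_{\tau_k}$. By \eqref{right}, the image of $L\cap\widehat F^{\geq k}$ in this quotient is $z^{N_k-1}\bR_k\Pz$. By \eqref{gr}, the completed stalk of $p_*\cE^{\ge k}$ already has this image. Descending induction on $k$ gives $L\cap\widehat F^{\geq k}\subset L'$, and so $L'=L$.
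\end{proof}

\subsection{The cyclotomic ideal}
Since $\RR J^-\subset J^\Lam$, we have $e(\mu)\RR^\Lam(\beta)e(\nu)=F/G$, where $G$ is the image of $e(\mu)J^\Lam e(\nu)$ in $F$.

\begin{lem}\label{ideal}
The map $G\to\widehat F/L$ is bijective.
\end{lem}

\begin{proof}
Let $\RR'$ be the subalgebra generated by the idempotents, the $x_t$ and $\psi_2,\dots,\psi_{n-1}$. It commutes with $a^\Lam$, and $\RR=\sum_{t=1}^n\RR'\psi_1\cdots\psi_{t-1}$. Therefore
\[
J^\Lam e(\nu)=\sum_{t=1}^n\RR\,a^\Lam\psi_1\cdots\psi_{t-1}e(\nu).
\]
The summands with $t<n$ lie in $\RR J^-$. By \eqref{cosets}, $G$ is spanned by the images of the elements $\psi_{\kappa_k}\iota(b)\,a^\Lam\psi_\tau e(\nu)$ with $b\in R_k[z]$.

Put $\delta=\prod_{s<n,\,\nu_s=i}(z-x_s)$. Apply \eqref{right} to the sequence $(i,\nu^-)$ in place of $\mu$, with $k=1$. Since $a^\Lam$ commutes with $\psi_{\tau_l}$ for $l\geq2$, we obtain
\[
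a^\Lam\psi_\tau\,\delta\,e(\nu)\equiv a^\Lam\sigma_\tau e(\nu)=\sigma_\tau z^{\lambda_i}e(\nu)\pmod{\RR J^-}.
\]
Right multiplication by $\delta$ is invertible on $\widehat F$. Using the first identity of \eqref{double}, we see that $G$ is the image of the map
\[
\Phi:\bigoplus_k\bR_k[z]\longrightarrow\widehat F,\qquad \Phi(b)=\psi_{\kappa_k}\sigma_\tau\,z^{\lambda_i}\,b\,\delta^{-1}\quad(b\in\bR_k[z]).
\]

Now multiply \eqref{left} on the right by $\sigma_\tau$ and apply \eqref{double}. By induction on $k$ we get, for all $b\in\bR_k\Lz$,
\[
\psi_{\kappa_k}\sigma_\tau b\ \in\ \pm\sigma_{\tau_k}\Pi_k(\delta_k^-)^{-1}b+\bigoplus_{l<k}\sigma_{\tau_l}\bR_l\Lz .
\]
So the composite of $\Phi$ with the projection to
\[
\widehat F/L\cong\bigoplus_k\bR_k\Lz\big/z^{\theta_k-1}\bR_k\Pz
\]
is triangular. Its $k$th diagonal entry is induced by the operator
\[
b\longmapsto\pm z^{\lambda_i}\,\Pi_k\,(\delta_k^-)^{-1}\,b\,\delta^{-1}.
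\]
As polynomials in $z$, the elements $\Pi_k$, $\delta_k^-$ and $\delta$ have leading coefficients in $K^\times$, and
\[
\lambda_i+\deg_z\Pi_k-m_k^--(m_k^-+m_k^+)=N_k-m_k^+=\theta_k .
\]
The operator therefore has the form $cz^{\theta_k}(1+T_1z^{-1}+T_2z^{-2}+\cdots)$ with $c\in K^\times$ and $T_j\in\operatorname{End}_K(\bR_k)$. Comparing leading terms, we see that it maps $\bR_k[z]$ bijectively onto $\bR_k\Lz/z^{\theta_k-1}\bR_k\Pz$. Hence the composite $\bigoplus_k\bR_k[z]\to G\to\widehat F/L$ is bijective. As the first map is surjective, the lemma follows.
\end{proof}

\medskip\noindent
\textbf{Proof of Theorems \ref{thmA} and \ref{thmB}}: By Lemma \ref{ideal}, $\widehat F=G\oplus L$. Since $G\subset F$, this gives $\widehat F=F+L$ and $F=G\oplus(F\cap L)$. By Lemma \ref{push}, the higher cohomology of $\cE$ vanishes, and $W^\Lam(\mu,\nu)$ maps isomorphically onto $F/G=e(\mu)\RR^\Lam(\beta)e(\nu)$. This completes the induction. The other assertions were proved in Section 3.\qed
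\medskip

On the $t$th factor of $X$, the graded Euler characteristic of $\cO(N-1)$ is $(1-q_{\nu_t}^{2N})/(1-q_{\nu_t}^2)$ for every $N\in\Z$. So Theorem \ref{thmB} implies \eqref{HS}. When there is no cancellation in that formula, the basis guessed in \cite[\S3.1]{HS} only has to be corrected by lower terms.

\begin{cor}
Suppose that $N(w,t)\geq0$ for all $w\in\Sym(\nu,\mu)$ and all $t$. For each $w$ and each $c$ with $0\le c_t<N(w,t)$, the space $W^\Lam(\mu,\nu)$ contains an element of
\[
\psi_wx_1^{c_1}\cdots x_n^{c_n}e(\nu)+\sum_{u\lhd w}\psi_uK[x]e(\nu).
\]
Any choice of such elements maps to a basis of $e(\mu)\RR^\Lam(\beta)e(\nu)$.
\end{cor}

\begin{proof}
The line bundles in Proposition \ref{filt} have no higher cohomology, so taking global sections is exact on the filtration. Now apply Theorem \ref{thmA}.
\end{proof}

\begin{examp}
Let $\mu=\nu=(i,i)$ and $\lambda_i=\ell\geq1$. The case $\ell=5$ is the counterexample in \cite[\S3.1]{HS}. A normal form is a pair $(g_1,g_{s_1})$ of polynomials of bidegrees at most $(\ell,\ell-2)$ and $(\ell-1,\ell-1)$ which agree for $x_1=x_2$. These pairs form a space of dimension $(\ell^2-1)+\ell^2-(2\ell-1)=2\ell(\ell-1)$. The filtration is
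\[
0\to\cO(\ell-1,\ell-3)\to\cE\to\cO(\ell-1,\ell-1)\to0 .
\]
For $\ell=1$ we have $N(1,2)=-1$. The two terms of \eqref{HS} then cancel because the connecting map $H^0(\cO(0,0))\to H^1(\cO(0,-2))$ is an isomorphism.
\end{examp}

\begin{rem}
The proof of Lemma \ref{ideal} uses only the leading term of $z^{\lambda_i}$. So the same space $W^\Lam(\mu,\nu)$ gives normal forms, as an ungraded space, when each $x_1^{\lambda_i}$ in $a^\Lam$ is replaced by any monic polynomial in $K[x_1]$ of degree $\lambda_i$.
\end{rem}

\section{Bases for all dominant weights}

In this section we prove Theorem \ref{thmC}. The method is restriction to hyperplanes, as in the theory of Castelnuovo--Mumford regularity \cite[Lecture 14]{Mu}.

Fix $\mu,\nu\in I^\beta$. Our constructions depend on $\Lam$ only through $\lambda=(\lambda_i)\in\N^S$, so we write $W^\lambda$ and $\cE^\lambda$. We order $\N^S$ componentwise, denote its standard generators by $\epsilon_i$, and regard $\beta$ as an element of $\N^S$.

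The homogenizations of $\se_{i,0}=1,\se_{i,1},\dots,\se_{i,\beta_i}$ define the finite flat symmetrization map
\[
\pi:X\longrightarrow Y:=\prod_{i\in S}\PP^{\beta_i}.
\]
We use the same symbols $\se_{i,m}$ for the homogeneous coordinates on $Y$. By definition $\cE^\lambda=\cE^0\otimes\pi^*\cO(\lambda)$. So $\cV:=\pi_*\cE^0$ is a vector bundle, and Theorem \ref{thmB} gives
\begin{equation}\label{van}
H^0(Y,\cV(\lambda))=W^\lambda,\qquad H^{j}(Y,\cV(\lambda))=0\qquad(j>0,\ \lambda\in\N^S).
\end{equation}

\begin{dfn}\label{Bdef}
For $0\le\gamma\le\beta$, let $B_\gamma\subset W^\gamma$ be any set of homogeneous elements which maps bijectively to a basis of
\[
W^\gamma\Big/\sum_{i\in S}\ \sum_{0\le m<\gamma_i}W^{\gamma-\epsilon_i}\,\se_{i,m}.
\]
\end{dfn}

Let $\cV_\gamma$ be the restriction of $\cV$ to the subvariety on which $\se_{i,m}=0$ for all $i$ and all $m<\gamma_i$. Thus $\cV_\gamma=0$ if $\gamma_i=\beta_i+1$ for some $i$. For $\gamma\le\beta$ there is an exact sequence
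\begin{equation}\label{hyp}
0\to\cV_\gamma(\lambda-\epsilon_i)\xrightarrow{\ \se_{i,\gamma_i}\ }\cV_\gamma(\lambda)\to\cV_{\gamma+\epsilon_i}(\lambda)\to0 .
\end{equation}

\begin{lem}\label{res}
Let $0\le\gamma\le\beta$. If $\lambda\geq\gamma+\epsilon_i$, then \eqref{hyp} is exact on global sections. The set $B_\gamma$ restricts to a basis of $H^0(\cV_\gamma(\gamma))$.
\end{lem}

\begin{proof}
Starting from \eqref{van}, induction on $\gamma$ with \eqref{hyp} shows that $\cV_\gamma(\lambda)$ has no higher cohomology for $\lambda\geq\gamma$. This gives the first assertion. It follows that $W^\lambda\to H^0(\cV_\gamma(\lambda))$ is surjective for $\lambda\geq\gamma$.

Factor the surjection $W^\gamma\to H^0(\cV_\gamma(\gamma))$ into steps $H^0(\cV_\zeta(\gamma))\to H^0(\cV_{\zeta+\epsilon_i}(\gamma))$ with $\zeta+\epsilon_i\le\gamma$. The kernel of such a step is $H^0(\cV_\zeta(\gamma-\epsilon_i))\,\se_{i,\zeta_i}$, which is the image of $W^{\gamma-\epsilon_i}\se_{i,\zeta_i}$. So the kernel of the composite is the sum appearing in Definition \ref{Bdef}.
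\end{proof}

\medskip\noindent
\textbf{Proof of Theorem \ref{thmC}}: For $\zeta\le\lambda$, let $\mathcal B(\zeta,\lambda)$ be the family of products $b\prod_{i\in S}\mathsf m_i$, where $b\in B_\gamma$ with $\zeta\le\gamma\le\lambda$ and $\gamma\le\beta$, and $\mathsf m_i$ is a monomial of degree $\lambda_i-\gamma_i$ in the coordinates $\se_{i,\zeta_i},\dots,\se_{i,\gamma_i}$. We claim that, for $\zeta\le\beta$, this family restricts to a basis of $H^0(\cV_\zeta(\lambda))$.

We use induction on $\sum_i(\lambda_i-\zeta_i)$. The case $\lambda=\zeta$ is Lemma \ref{res}. Otherwise choose $i$ with $\lambda_i>\zeta_i$. The products in which $\se_{i,\zeta_i}$ divides $\mathsf m_i$ form $\mathcal B(\zeta,\lambda-\epsilon_i)\,\se_{i,\zeta_i}$. In the remaining products we must have $\gamma_i>\zeta_i$, and they form $\mathcal B(\zeta+\epsilon_i,\lambda)$. If $\zeta_i=\beta_i$, this last family is empty and $\cV_{\zeta+\epsilon_i}=0$. The claim now follows from the induction hypothesis and the exactness of \eqref{hyp} on global sections.

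Take $\zeta=0$ and put $\se_{i,0}=1$. We find that the elements in the theorem form a basis of $W^\lambda$, and Theorem \ref{thmA} applies. The dimension formula follows because $\deg\se_{i,m}=2md_i$ and
\[
\sum_{k_1+\dots+k_g\le \ell-g}t^{\,k_1+2k_2+\dots+gk_g}=\binom{\ell}{g}_t
\]
is the Gaussian binomial coefficient, which is zero for $g>\ell$.\qed

\section{The complexity of deciding whether $e(\nu)\neq0$}

Let $V(\Lam)$ be the integrable highest weight module over the Kac--Moody algebra of $A$, taken over $\Q$. Write $e_j,f_j$ for the Chevalley generators and $v$ for a highest weight vector. We call $f_{\nu_n}\cdots f_{\nu_1}v$ the \emph{monomial vector} of $\nu$.

The contravariant form on $V(\Lam)$ with $(v,v)=1$ is positive definite \cite[Theorem 11.7]{Kac}. Its value on the monomial vectors of $\mu,\nu\in I^\beta$ is $\dim e(\mu)\RR^\Lam(\beta)e(\nu)\geq0$, by \cite[Proposition 3.3]{OP} at $q=1$. This gives the first two of the following facts.
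\begin{enumerate}
\item[(i)] $e(\nu)\neq0$ in $\RR^\Lam(\beta)$ if and only if the monomial vector of $\nu$ is nonzero.
\item[(ii)] A linear combination of monomial vectors with positive coefficients is zero only if each of them is zero.
\item[(iii)] Let $T\subset I$ consist of pairwise non-adjacent vertices, and put $e_T=\prod_{j\in T}e_j$ and $f_T=\prod_{j\in T}f_j$. If $h_j\xi=k_j\xi$ with $k_j\geq0$ for all $j\in T$, then $\prod_{j\in T}f_j^{k_j+1}\xi\neq0$ if and only if $e_T\xi\neq0$.
\end{enumerate}
To see (iii), decompose $V(\Lam)$ under the commuting copies of $\mathfrak{sl}_2$ indexed by $T$. Both conditions say that $\xi$ has a nonzero isotypic component whose $j$th highest weight exceeds $k_j$ for every $j\in T$.

\medskip\noindent
\textbf{Proof of Theorem \ref{thmD}}: We reduce from the satisfiability problem. Let $C$ be the set of literals and $U$ the set of clauses, each clause being a non-empty subset of $C$. After adding tautological clauses we may assume that every literal occurs in a clause. Form a graph on $I=C\sqcup H\sqcup U$. The set $H$ has one vertex for each variable, joined to the two literals of that variable, and each clause is joined to its literals. Let $A$ be the Cartan matrix of this graph and $\Lam=\sum_{c\in C}\Lam_c$. Put
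\[
y=f_Cf_H^2f_Cv,\qquad \Theta=\prod_{u\in U}f_u^{|u|+1},\qquad m_c=\sum_{u\ni c}(|u|+1)\geq2 .
\]
We claim that the monomial vector
\[
\xi=\Bigl(\prod_{c\in C}f_c^{m_c-1}\Bigr)f_Hf_C\,\Theta\,y
\]
is nonzero if and only if the formula is satisfiable. The corresponding sequence $\nu$ has polynomial length, so by (i) this will prove the theorem.

The vertices of $C\sqcup H$ generate a product of copies of $\mathfrak{sl}_4$. For each copy, $v$ has weight $(1,0,1)$ and $y$ is a lowest weight vector of weight $(-1,0,-1)$. For $T\subset C$, the vector $y_T:=e_Ty=f_{C\setminus T}f_H^2f_Cv$ is nonzero. For $u\in U$ it is killed by $e_u$ and has $h_u$-weight $2|u|-|u\cap T|$. Hence
\begin{equation}\label{clause}
\Theta y_T\neq0\iff\text{every clause meets }C\setminus T.
\end{equation}
The vectors $\Theta y$ and $f_Hf_C\Theta y$ have $h_c$-weights $m_c-1$ and $m_c-2$ respectively. By (iii), $\xi\neq0$ if and only if the vector
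\[
e_Cf_Hf_C\Theta y=\sum_{T\subset C}\Bigl(\prod_{c\notin T}(m_c-1)\Bigr)f_Hf_T\Theta y_T
\]
is nonzero. By (ii), this happens if and only if $f_Hf_T\Theta y_T\neq0$ for some $T$.

Suppose that $f_Hf_T\Theta y_T\neq0$. If $T$ contained neither neighbour of some $p\in H$, then $f_p$ would commute with $f_T\Theta e_T$ and kill $y$, a contradiction. So $C\setminus T$ contains at most one literal of each variable. By \eqref{clause} it meets every clause, and the formula is satisfiable.

Conversely, let $T$ be the set of false literals of a satisfying assignment. Then $y_T$ has $h_p$-weight $-1$ for all $p\in H$, so $e_Hy_T\ne0$. This vector has $h_u$-weight at least $|u|+1$ for all $u\in U$, so $\Theta e_Hy_T\neq0$. The latter has $h_c$-weight $m_c>0$ for $c\in T$. Therefore
\[
e_Hf_T\Theta y_T=f_T\Theta e_Hy_T\neq0 .
\]
Since $f_T\Theta y_T$ has $h_p$-weight $0$ for all $p\in H$, (iii) gives $f_Hf_T\Theta y_T\neq0$.\qed

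\end{document}
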